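\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\riem}{Rm}
\DeclareMathOperator{\ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ricci flow from conical singularities]{Ricci flow from isolated conical singularities via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Z,g_Z)$ be a compact space whose isolated singularities are asymptotic to cones over spheres, with non-negative curvature operator. Gianniotis and Schulze showed that $Z$ is the initial condition of a smooth Ricci flow with curvature bounded by $C/t$, whose tangent flow at each singular point is an expanding soliton. We give a short proof of this theorem. Besides Deruelle's existence theorem for the solitons, the construction needs only standard local parabolic theory and one application of the scalar maximum principle on a closed manifold, with an explicit barrier.
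\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g_0)$ be a closed Riemannian manifold. The classical theory solves the Ricci flow
$$\frac{\partial}{\partial t}g=-2\ric(g),\qquad g(0)=g_0,$$
for a time inversely proportional to the maximum of the curvature of $g_0$. To start the flow from a singular space, one needs estimates that do not involve this maximum.

Such estimates hold for metrics that are $L^\infty$-close to a smooth one, by work of Simon \cite{Simon} and Koch--Lamm \cite{KL}. They also hold for non-collapsed metrics with a suitable lower curvature bound, see Simon--Topping \cite{ST} and Bamler--Cabezas-Rivas--Wilking \cite{BCW}. Gianniotis--Schulze \cite{GS} studied the following spaces, which in general satisfy neither assumption.

\begin{definition}\label{def:conical}
Let $(Z,d_Z)$ be a compact metric space which is the completion of a smooth Riemannian manifold $(Z^\circ,g_Z)$, where $Z^\circ=Z\setminus\{z_1,\dots,z_Q\}$. It has isolated conical singularities modelled on the cones $g_{c,i}=dr^2+r^2g_i$ over closed manifolds $(X_i,g_i)$ if there are smooth embeddings $\phi_i:(0,r_0]\times X_i\to Z^\circ$ onto punctured neighbourhoods of $z_i$, with $\phi_i(r,\cdot)\to z_i$ as $r\to0$, such that
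\begin{equation}\label{eq:conical}
\sum_{j=0}^4 r^j\big|(\nabla^{g_{c,i}})^j(\phi_i^*g_Z-g_{c,i})\big|_{g_{c,i}}\le\kappa(r),\qquad \lim_{r\to0}\kappa(r)=0.
\end{equation}
\end{definition}

No rate is assumed for $\kappa$. We give a new proof of their main result, \cite[Theorem 1.1]{GS}.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and suppose that $(Z,g_Z)$ has isolated conical singularities modelled on cones over $(\Sph,g_i)$ with $\riem(g_i)\ge1$. Then there are a closed manifold $M$, a smooth Ricci flow $(g(t))_{t\in(0,T]}$ on $M$ and a constant $C_{\riem}$ such that the following hold.
\begin{enumerate}
\item As $t\to0$, $(M,d_{g(t)})$ converges to $(Z,d_Z)$ in the Gromov--Hausdorff sense.
\item There is a diffeomorphism $\Psi$ from $Z^\circ$ onto an open subset of $M$ such that $\Psi^*g(t)\to g_Z$ in $C^\infty_{loc}(Z^\circ)$ as $t\to0$.
\item $|\riem(g(t))|_{g(t)}\le C_{\riem}/t$ on $M\times(0,T]$.
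\item If $t_k\searrow0$, and the points $p_k\in M\setminus\mathrm{Im}\,\Psi$ converge to $z_i$ under the convergence $(M,d_{g(t_k)})\to(Z,d_Z)$, then
$$\big(M,t_k^{-1}g(t_kt),p_k\big)_{t\in(0,T/t_k]}\longrightarrow\big(N_i,g_{e,i}(t),o_i\big)_{t\in(0,\infty)}$$
in the smooth pointed Cheeger--Gromov sense. Here $g_{e,i}(t)$ is the flow of the unique expander with non-negative curvature operator asymptotic to $g_{c,i}$, and $o_i$ is the critical point of its potential. If $\riem(g_i)>1$ at some point, this expander has positive curvature operator.
\end{enumerate}
\end{theorem}

In \cite{GS} it is also assumed that $\riem(g_i)\not\equiv1$, which forces $n\ge3$, and the limit in (4) is called the unique expander with \emph{positive} curvature operator. By uniqueness, such an expander is the one above whenever it exists. For its existence the extra assumption should be read as $\riem(g_i)>1$ at some point, which is how it is used in \cite{GS}. Indeed, there are non-flat asymptotically conical K\"ahler expanders with $\riem\ge0$, see \cite{CD,CCL}, and their curvature operator has a kernel. Our construction does not need strict positivity. We do not discuss the variants in \cite{GS} for orbifolds and for perturbed cones.

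The proof in \cite{GS} glues in an expander at a small scale and controls the resulting Ricci flows in two regions. Perelman's pseudolocality theorem is used in one, and a localisation of the stability theorem of Deruelle--Lamm \cite{DL} in the other. The two are linked by a boundary value problem for the harmonic map heat flow. Lavoyer \cite{Lav} extended this method to edge singularities. Chen--Hallgren--Lavoyer \cite{CHL} proved a K\"ahler version, combining pseudolocality with estimates for K\"ahler potentials. Stronger stability theorems, based on Gaussian heat kernel bounds and integral curvature estimates, are due to Chan--Lai--Lee \cite{CLaL} and Chan--Lavoyer--Lee \cite{CLL}.

We use none of these tools. We work on one closed manifold, with one Ricci--DeTurck flow. Its background metric $\tilde g(t)$ is the expander for $r\le\Lambda(t)\sqrt t$, and the \emph{unevolved} metric $g_Z$ for $r\ge2\Lambda(t)\sqrt t$, where $\Lambda(t)\to\infty$ slowly as $t\to0$. We show that the deviation from $\tilde g$ stays below a small multiple of
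$$u=\frac{\sqrt t}{\rho}+Ae^{-\rho^2/4t},$$
where $\rho$ is comparable to $\sqrt{r^2+t}$. Where $\rho\gg\sqrt t$, the first term is a supersolution simply because it grows in time at the rate $1/2t$, whereas the curvature and the error of $\tilde g$ are $O(\rho^{-2})$. This replaces pseudolocality. Where $\rho\lesssim\sqrt t$, the background is exactly the expander, and the second term is a strict supersolution by the soliton identities. This replaces the stability theorem. All four assertions then follow from this estimate, in the same gauge.

Several ingredients are borrowed. Glueing in Deruelle's expanders, and using an interpolated background metric, are ideas of \cite{GS}. Perturbing an approximate solution is common in glueing problems, see for example \cite{BK}. The bound for the linearised curvature term by the scalar curvature comes from \cite{DL}, and inequalities close to Lemma \ref{lem:evol} appear in \cite{CLaL,CLL}. The Gaussian term in $u$ is the supersolution behind the weighted Hardy inequality of Munteanu--Wang \cite{MW}. Barriers built from powers and exponentials of the soliton potential are familiar on expanders, see \cite{Chodosh,Der17,DOS}. The new point is that, for the background above, one such barrier controls the nonlinear flow on the whole closed manifold.

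\medskip
{\bf Outline.} Section \ref{sec:prelim} collects standard facts on expanders and on Ricci--DeTurck flow. In Section \ref{sec:approx} we define the background metric and deduce the a priori estimate, Theorem \ref{thm:apriori}, from three lemmata. These are proved in Section \ref{sec:lemmata}. In Section \ref{sec:flow} we construct the flow and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Expanders coming out of cones}\label{sec:exp}
An expander is a complete Riemannian manifold $(N,g_N)$ with a function $f$ such that $\nabla^2f=\ric+g_N/2$. The function $|\nabla f|^2+R-f$ is then constant, and we normalise $f$ so that it vanishes. The expanders in Theorem \ref{thm:main} are those of Deruelle \cite[Theorem 1.3]{Der16}; for the rate of convergence see \cite{Der17}.

\begin{theorem}[Deruelle]\label{thm:deruelle}
Let $n\ge3$, and let $g_X$ be a metric on $\Sph$ with $\riem(g_X)\ge1$. There is a unique expander $(N,g_N,f)$ with non-negative curvature operator asymptotic to $g_c=dr^2+r^2g_X$. That is, outside a compact set $N$ is diffeomorphic to the end of the cone in such a way that $f-r^2/4$ is constant and $|(\nabla^{g_c})^j(g_N-g_c)|_{g_c}=O(r^{-2-j})$ for all $j\geq0$.
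\end{theorem}

Since $\nabla^2f\ge g_N/2$, the function $f$ is proper and has a single critical point $o$. Let $\varphi_t$ solve $\partial_t\varphi_t=-t^{-1}\nabla f\circ\varphi_t$ with $\varphi_1=\mathrm{id}$, so that $\varphi_{st}=\varphi_s\circ\varphi_t$. For $t,\lambda>0$ set
$$g_e(t)=t\varphi_t^*g_N,\qquad F(\cdot,t)=t\,f\circ\varphi_t,\qquad D_\lambda=\varphi_\lambda^{-1}.$$
Then $g_e$ is a Ricci flow, and with respect to $g_e(t)$ the soliton identities read
\begin{equation}\label{eq:soliton}
\partial_tF=tR,\qquad|\nabla F|^2=F-t^2R,\qquad\nabla^2F=t\ric+\tfrac12g_e.
\end{equation}
The asymptotics in Theorem \ref{thm:deruelle} give
\begin{equation}\label{eq:decay}
|\nabla^j\riem(g_e)|\le C_j(F+t)^{-1-j/2}.
\end{equation}

We use the coordinates on $N$ given by the following well known lemma, compare \cite{Siepmann} and \cite[Theorem 3.8]{CDS}.

\begin{lemma}\label{lem:cone}
One can identify $N\setminus\{o\}$ with $(0,\infty)\times\Sph$ so that $g_e$ and $F$ extend smoothly to $t=0$ there, with $g_e(0)=g_c$ and $F(\cdot,0)=r^2/4$. With $r(o)=0$, the function $r$ is continuous and proper on $N$, and
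\begin{gather}
r^2\le4F\le r^2+Ct,\qquad g_e(t)\le g_c,\label{eq:Fr}\\
r\circ D_\lambda=\sqrt\lambda\,r,\qquad\lambda^{-1}D_\lambda^*g_e(\lambda t)=g_e(t).\label{eq:scaling}
\end{gather}
On $\{r\ge\sqrt t\}$ we have $g_e\ge g_c/C$ and, for all $j,m\ge0$,
\begin{equation}\label{eq:ge-gc}
r^j\big|(\nabla^{g_c})^j(t\partial_t)^m(g_e-g_c)\big|_{g_c}\le C_{j,m}\,t/r^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $F\ge0$ and $0\le\partial_tF\le C$. Hence $F(\cdot,t)$ converges uniformly as $t\to0$, and we define $r\ge0$ by calling the limit $r^2/4$. This gives the first part of \eqref{eq:Fr}, so $r$ is continuous and proper. The group law for $\varphi_t$ gives \eqref{eq:scaling}, and in particular $r(o)=0$. If $x\ne o$, then $f(\varphi_t(x))\to\infty$ as $t\to0$ by convexity, so $r(x)=\sqrt t\,r(\varphi_t(x))>0$.

By \eqref{eq:decay}, all derivatives of the curvature are locally bounded on $N\setminus\{o\}$, uniformly in $t$. So $g_e$ extends smoothly to $t=0$ there, and so does $F$ because $\partial_tF=tR$. At $t=0$, \eqref{eq:soliton} says that $|\nabla r|=1$ and $\nabla^2r^2=2g_e(0)$. Thus $g_e(0)$ is a cone with link $\{r=1\}$. This link is the limit as $t\to0$ of the hypersurfaces $(\{F=1/4\},g_e(t))$. These are isometric to $(\{f=1/4t\},tg_N)$, which converge to $(\Sph,g_X)$ by Theorem \ref{thm:deruelle}. So the link is isometric to $(\Sph,g_X)$.

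The inequality $g_e\le g_c$ follows from $\ric\ge0$. The last assertions hold on the compact set $\{r=1\}\times[0,1]$ by smoothness, and on $\{r\ge\sqrt t\}$ by \eqref{eq:scaling}.
\end{proof}

The next lemma gives the last sentence of Theorem \ref{thm:main} and is not used elsewhere. The argument is the one in \cite{GS}.

\begin{lemma}\label{lem:positive}
If $\riem(g_X)>1$ at some point, then $\riem(g_N)>0$.
\end{lemma}

\begin{proof}
Suppose not. By Hamilton's strong maximum principle \cite{Hamilton} and self-similarity, $\ker\riem(g_e(t))$ is a non-zero parallel subbundle of $\Lambda^2TN$ for every $t>0$. As $t\to0$, the projections onto these subbundles subconverge on $N\setminus\{o\}$. We obtain a non-zero $g_c$-parallel subbundle of $\ker\riem(g_c)$. Where $\riem(g_X)>1$, its sections have the form $\partial_r\wedge U$ with $U$ tangent to the link. But if $U\ne0$, and $Y\ne0$ is orthogonal to $U$ and $\partial_r$, then $\nabla_Y(\partial_r\wedge U)=r^{-1}Y\wedge U+\partial_r\wedge\nabla_YU$ is not of this form.
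\end{proof}

\subsection{Ricci--DeTurck flow}
Given a smooth family of background metrics $\tilde g(t)$, the Ricci--DeTurck flow is
\begin{equation}\label{eq:RDF}
\partial_t\hat g=-2\ric(\hat g)+\mathcal L_W\hat g,\qquad W^k=\hat g^{ab}\big(\hat\Gamma_{ab}^k-\tilde\Gamma_{ab}^k\big).
\end{equation}
From now on, norms, covariant derivatives and curvatures refer to $\tilde g(t)$ unless indicated otherwise. Let $h=\hat g-\tilde g$. By \cite[Lemma 2.1]{Shi}, in a $\tilde g$-orthonormal frame \eqref{eq:RDF} becomes
\begin{equation}\label{eq:shi}
\begin{split}
\partial_t\hat g_{ij}={}&\hat g^{ab}\nabla_a\nabla_bh_{ij}-\hat g^{ab}\big(\hat g_{ip}R_{japb}+\hat g_{jp}R_{iapb}\big)\\
&+(\hat g^{-1}*\hat g^{-1}*\nabla h*\nabla h)_{ij},
\end{split}
\end{equation}
where $R_{ijij}$ is a sectional curvature. This is an identity for the right hand side of \eqref{eq:RDF} at a fixed time, so the time dependence of $\tilde g$ plays no role in it. The system is strictly parabolic, and on a closed manifold it has a short-time solution for any smooth initial metric.

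We need the standard fact that a $C^0$ bound for $h$ controls derivatives; compare \cite[Proposition 2.5]{Bamler}. Fix $\alpha\in(0,1)$, and let $C^{2,\alpha}$ denote the parabolic H\"older space.

\begin{lemma}\label{lem:reg}
For every $L$ there is $\eps_1(n,L)\in(0,1/2]$ with the following property. Let $\hat g$ and $\tilde g$ be smooth and satisfy \eqref{eq:RDF} on $\bar B_1\times[t_0,t_1]$, where $B_1\subset\R^n$ is the unit ball and $t_1-t_0\le1$. Assume that
\begin{equation}\label{eq:bg}
(\tilde g_{ij})\ge L^{-1}(\delta_{ij}),\qquad\|\tilde g_{ij}\|_{C^{2,\alpha}}\le L,
\end{equation}
and that $|h|\le\eps_1$. Then for $d>0$ we have $\|\hat g_{ij}\|_{C^{2,\alpha}}\le C(n,L,d)$ on $B_{1/2}\times[t_0+d,t_1]$. Each higher derivative of $\hat g$ is bounded there in terms of $n,L,d$ and finitely many derivatives of $\tilde g$. If $h(t_0)=0$, the same holds with $d=0$.
\end{lemma}

\begin{proof}
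By \eqref{eq:shi}, in coordinates,
$$\partial_th-\tilde g^{ab}\partial_a\partial_bh=P_1*h*\partial^2h+P_2*\partial h*\partial h+P_3*\partial h+P_4,$$
where the $P_j$ are smooth functions of $h,\tilde g,\partial\tilde g,\partial^2\tilde g$ and $\partial_t\tilde g$. Let $X<\infty$ be the interior $C^{2,\alpha}$ norm of $h$, weighted as usual by powers of the distance to the parabolic boundary. If $h(t_0)=0$, use the distance to the lateral boundary instead.

Interpolation bounds a weighted seminorm of $h$ of order $\beta$ by $C\eps_1^{1-\theta}X^{\theta}$, with $\theta=\beta/(2+\alpha)$. In the weighted $C^\alpha$ norm of the first two terms on the right, each product has at least two factors of $h$, whose orders add up to at most $2+\alpha$. In the last two terms the orders add up to at most $1+\alpha$. So the right hand side has weighted $C^\alpha$ norm at most $C(1+\sqrt{\eps_1}X)$. The linear Schauder estimate \cite[Chapter IV]{LSU}, \cite[Chapter IV]{Lieberman}, applied to each component, gives $X\le C(1+\sqrt{\eps_1}X)$ with $C=C(n,L)$. Hence $X\le2C$ if $\eps_1$ is small. The higher estimates follow by differentiating the equation and applying the linear estimate repeatedly.
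\end{proof}

\section{Flowing near an approximate solution}\label{sec:approx}

Let $(Z,g_Z)$ be as in Theorem \ref{thm:main}. To treat all singular points at once, let $N$ be the disjoint union of the expanders $N_i$, and write $g_c,g_e,F,r,D_\lambda$ for the objects of Section \ref{sec:exp} on $N$. After decreasing $r_0$ and scaling, we may assume that $r_0=1$, that the images of the $\phi_i$ are disjoint, and that $\kappa$ is non-decreasing with $\kappa\le1/2$.

We use $\phi_i$ to identify $\mathrm{Im}\,\phi_i\cup\{z_i\}$ with $\{r\le1\}\subset N_i$, so that $z_i=o_i$. This turns $Z$ into a closed smooth manifold $M$, which contains $Z^\circ$ as an open submanifold. We extend $r$ by $1$ to the rest of $M$. We also fix a smooth positive function $\rho$ on $M\times[0,1]$ minus the points $(z_i,0)$, such that
$$\rho^2=4F+t\qquad\text{on }\{r\le1/2\}.$$

Next we choose the glueing radius $\ell(t)=\Lambda(t)\sqrt t$. For small $t$ we require that
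\begin{equation}\label{eq:ell}
\kappa(2\ell)\le\Lambda^{-2},\qquad|t\Lambda'|+|t^2\Lambda''|\le C,\qquad\lim_{t\to0}\Lambda=\infty,\qquad\lim_{t\to0}\ell=0.
\end{equation}
Let $\xi:\R\to[0,1]$ be smooth, with $\xi=1$ on $(-\infty,1]$ and $\xi=0$ on $[2,\infty)$. Pick $0<\tau_{j}\le\tau_{j-1}/2$ so small that $3j\sqrt{\tau_j}\le1/j$ and $\kappa(3j\sqrt{\tau_j})\le j^{-2}$, and put $\Lambda(t)=\sum_{j\ge1}\xi(t/\tau_j)$. If $J$ is the last index with $t<2\tau_J$, then $J-1\le\Lambda(t)\le J$ and $2\ell(t)\le3J\sqrt{\tau_J}$, and only the $J$th term can have non-zero derivatives at $t$. This gives \eqref{eq:ell}.

Take $T_0\leq 1$ so small that $\Lambda\ge5$ and $2\ell\le1/4$ on $(0,T_0]$. Our background metric on $M\times(0,T_0]$ is
\begin{equation}\label{eq:background}
\tilde g(t)=\xi(r/\ell)\,g_e(t)+\big(1-\xi(r/\ell)\big)\,g_Z.
\end{equation}
We call $\{r<\ell(t)\}$ the \emph{inner region} and its complement the \emph{outer region}. The error
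$$E=\partial_t\tilde g+2\ric(\tilde g)$$
vanishes in the inner region. Below, $T_0$ is decreased finitely many times, and constants $C$ depend only on the data fixed so far.

\begin{lemma}[The background metric]\label{lem:background}
If $T_0$ is small, the following hold.
\begin{enumerate}
\item We have $\rho\ge\sqrt t$ and $\rho\ge r/C$ everywhere, and $\rho\ge\ell$ in the outer region. Moreover,
$$\rho^2\big(|\riem|+|\partial_t\tilde g|\big)+|\nabla\rho|+|\nabla^2\rho^2|+|\partial_t\rho^2|\le C.$$
\item There is $L$ such that for every $(x,\tau)\in M\times(0,T_0]$ there is a chart centred at $x$ in which $\tau^{-1}\tilde g(\tau t)$ satisfies \eqref{eq:bg} on $\bar B_1\times[1/2,1]$.
\end{enumerate}
\end{lemma}

Let $V=R$ in the inner region and $V=n^2|\riem|$ in the outer region. The next lemma shows that $|h|$ is a subsolution for $\partial_t-\Delta-V$, up to $E$ and quadratic terms. The one after it provides a strict supersolution.

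\begin{lemma}[Evolution of the norm]\label{lem:evol}
There are $c_n,C_n>0$ such that for any solution $\hat g=\tilde g+h$ of \eqref{eq:RDF}, at points where $0<|h|\le c_n$,
$$\big(\partial_t-\hat g^{ab}\nabla_a\nabla_b\big)|h|\le V|h|+C_n\Big(|E|+|\riem||h|^2+\big|\nabla|h|\big|^2\Big).$$
\end{lemma}

\begin{lemma}[The barrier]\label{lem:barrier}
There is $A>0$ such that, if $T_0$ is small, the function $u=\sqrt t/\rho+Ae^{-\rho^2/4t}$ satisfies on $M\times(0,T_0]$
$$(\partial_t-\Delta-V)u\ge\frac u{4t},\qquad u\le C,\qquad|\nabla u|^2+|\nabla^2u|\le\frac{Cu}t,\qquad|E|\le\frac{Cu}{\Lambda t}.$$
\end{lemma}

We postpone the proofs to Section \ref{sec:lemmata} and first derive the main estimate.

\begin{theorem}\label{thm:apriori}
For every sufficiently small $\eps>0$ there is $T(\eps)\in(0,T_0]$ with the following property. If $0<s<s'\le T(\eps)$ and $\hat g$ solves \eqref{eq:RDF} on $M\times[s,s']$ with $\hat g(s)=\tilde g(s)$, then
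$$|\hat g-\tilde g|<\eps u\qquad\text{on }M\times[s,s'].$$
\end{theorem}

\begin{proof}
Let $\eps\sup u\le\min\{c_n,1/2\}$, and suppose that the estimate fails. Since $M$ is closed and $h(s)=0$, there is a first time $t>s$ at which $|h|=\eps u$ at some point. The function $|h|$ is smooth near that point, and there $\nabla|h|=\eps\nabla u$ and
\begin{align*}
\big(\partial_t-\hat g^{ab}\nabla_a\nabla_b\big)|h|&\ge\eps\big(\partial_t-\hat g^{ab}\nabla_a\nabla_b\big)u\\
&\ge\eps(\partial_t-\Delta)u-C\eps^2u|\nabla^2u|.
\end{align*}
Combining this with Lemmata \ref{lem:evol} and \ref{lem:barrier}, and with $|\riem|\le C/t$, we obtain
\begin{align*}
\frac{\eps u}{4t}\le\eps(\partial_t-\Delta-V)u&\le C|E|+C\eps^2\big(u^2|\riem|+|\nabla u|^2+u|\nabla^2u|\big)\\
&\le C_0\big(\Lambda(t)^{-1}+\eps^2\big)\frac ut,
\end{align*}
where $C_0$ is independent of $\eps$ and $s$. This is a contradiction if $\eps<1/(8C_0)$ and $T(\eps)$ is so small that $\Lambda\ge8C_0/\eps$ on $(0,T(\eps)]$.
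\end{proof}

\section{Proofs of Lemmata \ref{lem:background}, \ref{lem:evol} and \ref{lem:barrier}}\label{sec:lemmata}

\subsection{Estimates for the background metric}

\begin{proof}[Proof of Lemma \ref{lem:background}]
On $\{r\le2\ell\}$, \eqref{eq:ell} gives $\kappa(r)\le t/\ell^2\le4t/r^2$. It also gives $r^j|(\nabla^{g_c})^j(t\partial_t)^m\xi(r/\ell)|_{g_c}\le C_j$ for $m\le2$. Since
$$\tilde g-g_Z=\xi(r/\ell)\big((g_e-g_c)-(g_Z-g_c)\big),$$
it follows from \eqref{eq:conical} and \eqref{eq:ge-gc} that
\begin{equation}\label{eq:tilde}
r^j\big|(\nabla^{g_c})^j(t\partial_t)^m(\tilde g-g_Z)\big|_{g_c}\le Ct/r^2\qquad\text{on }\{\sqrt t\le r\le1\},
\end{equation}
for $j\le4$ and $m\le2$. On this set $\tilde g$, $g_e$, $g_Z$ and $g_c$ are uniformly equivalent.

(1) The lower bounds for $\rho$ follow from \eqref{eq:Fr} on $\{r\le1/2\}$. Elsewhere they hold because $\rho\ge1/C$ and $T_0$ is small. For the upper bounds, note that on $\{r\le1/2\}$ they hold with $g_e$ in place of $\tilde g$, by \eqref{eq:soliton} and \eqref{eq:decay}. This settles the inner region. On $\{\ell\le r\le1/2\}$ we have $r\le\rho\le Cr$. There \eqref{eq:conical}, \eqref{eq:ge-gc} and \eqref{eq:tilde} show that $|\riem|+|\partial_t\tilde g|\le C/r^2$, and that the connections of $\tilde g$ and $g_e$ differ by at most $C/r$. So the bounds hold there too. On the compact set $\{r\ge1/2\}$ we have $\tilde g=g_Z$, and $\rho$ is smooth up to $t=0$.

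(2) Since $\Lambda\ge5$, the pullback of $\tau^{-1}\tilde g(\tau t)$ by $D_\tau$ equals $g_e(t)$ on the fixed compact set $\{r\le3\}\times[1/2,1]$. This provides charts at points with $r(x)\le2\sqrt\tau$. If $2\sqrt\tau\le r(x)\le1/2$, take a chart inside $\{\sqrt\tau\le r\le1\}$ in which $\tau^{-1}g_c$ is uniformly smooth and uniformly equivalent to the Euclidean metric, and apply \eqref{eq:conical} and \eqref{eq:tilde}. Near $\{r\ge1/2\}$ the background is the fixed smooth metric $g_Z$.
\end{proof}

\subsection{The evolution inequality}

\begin{proof}[Proof of Lemma \ref{lem:evol}]
Write $\Box=\partial_t-\hat g^{ab}\nabla_a\nabla_b$, and assume $|h|\le1/2$. At the given point choose an orthonormal frame in which $h$ is diagonal, with eigenvalues $\lambda_i$, and let $K_{ij}=R_{ijij}$. The curvature term in the $ii$ component of \eqref{eq:shi} is
$$-2\sum_jK_{ij}\frac{1+\lambda_i}{1+\lambda_j}=-2\sum_jK_{ij}(1+\lambda_i-\lambda_j)+O\big(|\riem||h|^2\big).$$
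Subtracting $\partial_t\tilde g_{ii}=E_{ii}-2\sum_jK_{ij}$, we get
$$(\Box h)_{ii}=2\sum_jK_{ij}(\lambda_j-\lambda_i)+O\big(|E|+|\riem||h|^2+|\nabla h|^2\big).$$
Let $G=\hat g^{ab}\langle\nabla_ah,\nabla_bh\rangle$, so that $|\nabla h|^2\le2G$. As the norm depends on time,
\begin{align*}
\tfrac12\Box|h|^2&=\sum_i\lambda_i(\Box h)_{ii}-\sum_i\lambda_i^2\,\partial_t\tilde g_{ii}-G\\
&\le2\sum_{i\ne j}K_{ij}\lambda_i\lambda_j+C_n|h|\big(|E|+|\riem||h|^2\big)-(1-C_n|h|)G,
\end{align*}
where the terms $K_{ij}\lambda_i^2$ have cancelled. For $i\ne j$ we have $2|\lambda_i\lambda_j|\le|h|^2$. In the inner region $K_{ij}\ge0$ and $\sum_{i\ne j}K_{ij}=R$. So in both regions
$$2\sum_{i\ne j}K_{ij}\lambda_i\lambda_j\le|h|^2\sum_{i\neq j}|K_{ij}|\le V|h|^2.$$

Finally, let $G'=\hat g^{ab}\nabla_a|h|\nabla_b|h|$. Then $|h|\,\Box|h|=\frac12\Box|h|^2+G'$, and $G'\le G$ by Kato's inequality. If $C_n|h|\le1$, the gradient terms therefore add up to
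$$G'-(1-C_n|h|)G\le C_n|h|\,G'\le2C_n|h|\,\big|\nabla|h|\big|^2.$$
Dividing by $|h|$ proves the lemma.
\end{proof}

\subsection{The barrier}

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
Let $u_1=\sqrt t/\rho\le1$, $u_2=e^{-\rho^2/4t}$ and
$$\mathcal P=\partial_t-\Delta-V-\frac1{4t}.$$
By Lemma \ref{lem:background} we have $|V|\le C\rho^{-2}$ and
$$\rho|\nabla u_1|+\rho^2|\nabla^2u_1|+\rho^2\Big|\partial_tu_1-\frac{u_1}{2t}\Big|\le Cu_1.$$
Hence there is $C_1$ such that, everywhere,
\begin{equation}\label{eq:u1}
\mathcal Pu_1\ge\Big(\frac1{4t}-\frac{C_1}{\rho^2}\Big)u_1.
\end{equation}
Similarly, with $y=\rho/\sqrt t\ge1$,
\begin{equation}\label{eq:u2}
\rho|\nabla u_2|+\rho^2\Big(|\nabla^2u_2|+|\partial_tu_2|+\frac{u_2}t\Big)\le Cy^4e^{-y^2/4}\le Cu_1.
\end{equation}
We take $A=C_1e^{C_1}$. The bounds for $u$, $\nabla u$ and $\nabla^2u$ follow from these estimates and $\rho^2\ge t$. The error $E$ is supported in the outer region, where $u_1\le1/\Lambda$. So $|E|\le C\rho^{-2}=Cu_1^2/t\le Cu/(\Lambda t)$. It remains to show that $\mathcal Pu\ge0$.

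In the inner region $\tilde g=g_e$, $V=R$ and $u_2=e^{-1/4}e^{-F/t}$. By \eqref{eq:soliton},
$$\frac{\partial_tu_2}{u_2}=\frac F{t^2}-R,\qquad\frac{\Delta u_2}{u_2}=\frac{|\nabla F|^2}{t^2}-\frac{\Delta F}t=\frac F{t^2}-2R-\frac n{2t}.$$
Thus $(\partial_t-\Delta-R)u_2=\frac n{2t}u_2$, and $\mathcal Pu_2\ge u_2/t$. If $\rho^2\ge4C_1t$, then also $\mathcal Pu_1\ge0$ by \eqref{eq:u1}. Otherwise $u_2\ge e^{-C_1}$, and $\mathcal Pu\ge-C_1/t+Ae^{-C_1}/t=0$.

In the outer region $\rho^2\ge\Lambda^2t$, so \eqref{eq:u1} and \eqref{eq:u2} give
$$\mathcal Pu\ge\Big(\frac14-\frac{C_1+CA}{\Lambda^2}\Big)\frac{u_1}t.$$
This is positive if $T_0$ is small.
\end{proof}

\section{Flowing out of the singular space}\label{sec:flow}

We now prove Theorem \ref{thm:main}.

\subsection{Construction of the flow}
Let $L$ be given by Lemma \ref{lem:background}. Fix $\eps$ as in Theorem \ref{thm:apriori} with $\eps\sup u\le\eps_1(n,L)$, and let $T=T(\eps)$. For $s\in(0,T)$ let $\hat g_s$ be the solution of \eqref{eq:RDF} with $\hat g_s(s)=\tilde g(s)$. As long as it exists within $[s,T]$, it satisfies $|\hat g_s-\tilde g|\le\eps_1$. Lemma \ref{lem:reg}, applied in the charts of Lemma \ref{lem:background}, then bounds all its derivatives near a maximal time. So $\hat g_s$ exists on $[s,T]$. Since Theorem \ref{thm:apriori} holds for arbitrarily small $\eps$, there is a function $\omega$, independent of $s$, such that
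\begin{equation}\label{eq:omega}
\sup_M|\hat g_s(t)-\tilde g(t)|\le\omega(t)\le\eps_1,\qquad\lim_{t\to0}\omega(t)=0.
\end{equation}

By Lemma \ref{lem:reg} and Arzel\`a--Ascoli, along a sequence $s\to0$ the $\hat g_s$ converge in $C^\infty_{loc}(M\times(0,T])$ to a solution $\hat g$ of \eqref{eq:RDF}. It satisfies \eqref{eq:omega}. The $C^{2,\alpha}$ estimate in the charts of Lemma \ref{lem:background} gives
\begin{equation}\label{eq:bounds}
t\,|\riem(\hat g)|_{\hat g}+\sqrt t\,|W|\le C\qquad\text{on }M\times(0,T].
\end{equation}
Define diffeomorphisms $\Phi_t$ of $M$, for $t\in(0,T]$, by $\partial_t\Phi_t=-W(t)\circ\Phi_t$ and $\Phi_T=\mathrm{id}$. Then
$$g(t)=\Phi_t^*\hat g(t)$$
is a smooth Ricci flow, and \eqref{eq:bounds} proves (3).

\subsection{Smooth convergence away from the singular points}
Consider a closed coordinate ball $\bar B_1\subset Z^\circ$. If $t_1>0$ is small, then $\tilde g(t)=g_Z$ on $\bar B_1$ for $t\le t_1$. By \eqref{eq:omega} we can also arrange that Lemma \ref{lem:reg} applies to $\hat g_s$ on $\bar B_1\times[s,t_1]$, with $d=0$. Hence all derivatives of $\hat g_s$ are bounded on $B_{1/2}\times[s,t_1]$, independently of $s$. It follows that $\hat g$ and $W$ extend smoothly to $Z^\circ\times[0,T]$, and $\hat g(0)=g_Z$ by \eqref{eq:omega}.

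Every $x\in Z^\circ$ is therefore the starting point of a unique integral curve $(\gamma_t(x))_{t\in[0,T]}$ of $-W$. It exists for a short time by smoothness, and then up to $T$ because $M$ is closed. The map $\gamma$ is smooth on $Z^\circ\times[0,T]$, each $\gamma_t$ is a diffeomorphism onto its image, and $\gamma_0=\mathrm{id}$. Set $\Psi=\gamma_T$. Then $\Phi_t\circ\Psi=\gamma_t$, so $\Psi^*g(t)=\gamma_t^*\hat g(t)\to g_Z$ in $C^\infty_{loc}(Z^\circ)$. This proves (2).

\subsection{Convergence of distances}
Recall that $M=Z$ as sets, and that $\tilde g(t)=g_Z$ outside $\{r\le2\ell\}$. On $\{0<r\le2\ell\}$ both metrics are at most $2g_c$, by \eqref{eq:Fr} and $\kappa\le1/2$. Joining points radially to $z_i$, we see that each of the $Q$ components of $\{r\le2\ell\}$ has diameter at most $6\ell$ in both metrics. Given a path, replace the part between its first and last visits to a component by such a radial path, for each component in turn. This shows that
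$$|d_{\tilde g(t)}-d_Z|\le6Q\,\ell(t).$$
Together with \eqref{eq:omega}, it follows that $d_{\hat g(t)}\to d_Z$ uniformly. So the bijections $\Phi_t:(M,d_{g(t)})\to(Z,d_Z)$ have distortion tending to zero, which proves (1).

\subsection{Tangent flows at the singular points}
We first claim that
\begin{equation}\label{eq:trapped}
r(\Phi_t(p))\le C\sqrt t\qquad\text{for all }p\notin\mathrm{Im}\,\Psi\text{ and }t\in(0,T].
\end{equation}
Indeed, by Lemma \ref{lem:background} and \eqref{eq:bounds},
$$\Big|\frac d{dt}\rho(\Phi_t(p),t)\Big|\le|\partial_t\rho|+|\nabla\rho||W|\le\frac C{\sqrt t},$$
so $\rho(\Phi_t(p),t)$ has a limit as $t\to0$. If the limit were positive, then by \eqref{eq:Fr} the curve $\Phi_t(p)$ would stay in a compact subset of $Z^\circ$ for small $t$. There $W$ is smooth up to $t=0$, so the curve would extend to $t=0$, and $p$ would lie in $\mathrm{Im}\,\Psi$. Hence the limit is zero, and \eqref{eq:trapped} follows by integration and $r\le C\rho$.

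Now let $t_k$ and $p_k$ be as in (4), so that $\Phi_{t_k}(p_k)\to z_i$. We regard $D_{t_k}$ as an embedding of $\{r<t_k^{-1/2}\}\subset N_i$ into $M$, and set
$$\hat g^k(t)=t_k^{-1}D_{t_k}^*\hat g(t_kt).$$
This is a Ricci--DeTurck flow. By \eqref{eq:scaling} its background equals $g_{e,i}(t)$ on $\{r\le\Lambda(t_kt)\sqrt t\}$, and hence on any given compact subset of $N_i\times(0,\infty)$ once $k$ is large. By \eqref{eq:omega}, $\hat g^k\to g_{e,i}$ locally uniformly, and by Lemma \ref{lem:reg} the convergence is smooth. In particular the DeTurck vector fields $W^{(k)}$ of $\hat g^k$ tend to zero in $C^\infty_{loc}$. The maps
$$\Theta_{k,t}=D_{t_k}^{-1}\circ\Phi_{t_kt}\circ\Phi_{t_k}^{-1}\circ D_{t_k}$$
form the flow of $-W^{(k)}$ with $\Theta_{k,1}=\mathrm{id}$. So they are defined on any given compact set for large $k$, and converge smoothly to the identity. For the embeddings $H_k=\Phi_{t_k}^{-1}\circ D_{t_k}$ we conclude that
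$$t_k^{-1}H_k^*g(t_kt)=\Theta_{k,t}^*\,\hat g^k(t)\longrightarrow g_{e,i}(t)\qquad\text{in }C^\infty_{loc}\big(N_i\times(0,\infty)\big).$$

It remains to locate the base points $q_k=H_k^{-1}(p_k)\in N_i$, which are defined for large $k$. By \eqref{eq:trapped} they stay in the compact set $\{r\le C\}$, and $r(\Theta_{k,t}(q_k))\le C\sqrt t$ for each fixed $t>0$ and large $k$. Every limit point $q$ of $(q_k)$ thus satisfies $r(q)\le C\sqrt t$ for all $t>0$, so $q=o_i$. Hence $q_k\to o_i$. Together with Lemma \ref{lem:positive} this proves (4), and completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
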